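\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bGam}{\mathbf{\Gamma}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}
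\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Signaling over General Gaussian MIMO Wiretap Channels and the Limits of Closed-Form Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal transmit covariance of the Gaussian MIMO wiretap channel under the total power constraint is known in closed form when the channel is strictly degraded and the SNR exceeds a threshold. Both restrictions are removed here. For any channel and any SNR, the optimal covariance is expressed as a nested water-filling with an explicit, geometrically decaying truncation error. The secrecy capacity is expressed via an explicit concave function and, equivalently, via a determinant maximization program with one scalar multiplier. It is further proved that the general problem has no finite closed-form solution: no matrix formula built from algebraic functions and finitely many arbitrary scalar parameters gives the optimal covariance, even for strictly degraded channels. The high-SNR limit of the normalized optimal covariance is found in closed form for a full-rank eavesdropper, without degradedness.
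\end{abstract}

\section{Introduction}

The secrecy capacity of the Gaussian multiple-input multiple-output wiretap channel (MIMO-WTC) is achieved by a Gaussian input \cite{KW,OH,LS}. What remains is to find its covariance, which under the total power constraint is a non-convex problem. Loyka and Charalambous \cite[Theorem 1]{LC} solved it in closed form for strictly degraded channels above a threshold power. Fakoorian and Swindlehurst \cite{FS} also obtained the full-rank solution, with a necessary and sufficient condition for its validity. Further solutions are available for rank-1 signaling \cite{LP}, for two transmit antennas \cite{LC,VSP}, and for weak, isotropic or aligned eavesdroppers \cite{LCrank}. The general case is posed as an open problem in \cite{LC}.

This case has so far been approached numerically. A barrier method based on the minimax form of the capacity \cite{KW} converges globally \cite{LCalg}. Alternating water-filling was introduced in \cite{Li13}, where its limit points were shown to satisfy the KKT conditions. Mukherjee \emph{et al.} \cite{MKJ} showed that the KKT point is unique, so that such local methods reach the global optimum; see also \cite{LNY}. This argument gives no convergence rate, and a reformulation with linear matrix inequalities (LMI) was obtained in \cite{MOT} for degraded channels only. In related settings, linear convergence with an unspecified constant was reported for Gaussian broadcast problems under a covariance constraint \cite{YJ}, and an $O(1/k)$ bound was given for discrete wiretap channels that are less noisy \cite{SH}.

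The main contribution of this paper is a two-part answer to the general problem. Theorem \ref{thm:general} gives the optimal covariance with no assumption on degradedness, ranks or SNR. As in \cite{LC}, one scalar is found from the power constraint. The finite formula of \cite{LC} is replaced by a nested one, whose error at depth $k$ is bounded explicitly and independently of the legitimate channel. The recursion is a fixed-multiplier version of that in \cite{Li13}. The new fact, from which the bound follows, is that the problem is \emph{concave} in the auxiliary variable of this recursion for every channel. Theorem \ref{thm:no} shows that a finite formula is impossible, in a class much wider than that of the solutions in \cite{LC,FS,LP,LCrank}. It also shows that the complete solution by radicals for two transmit antennas does not extend to three. To our knowledge, no impossibility result was known for this problem.

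Corollary \ref{cor:maxdet} gives an LMI formulation for non-degraded channels, and Corollary \ref{cor:high} extends to them the high-SNR solution of \cite{LC}. Proposition \ref{prop:fixed} establishes concavity and explicit convergence rates when the power is fixed at each step, and covers per-antenna and interference constraints.

The proofs use several known ideas: channel enhancement \cite{LS,Bustin}, duality for differences of convex functions \cite{Toland}, the Bregman-divergence analysis of first-order methods \cite{BBT,LFN}, and Galois theory as an obstruction to explicit solutions of optimization problems \cite{Bajaj}.

\section{Gaussian MIMO Wiretap Channel Model}

A transmitter with $m$ antennas sends $\bx$. The receiver ($i=1$) and the eavesdropper ($i=2$) observe
\begin{equation}
\mathbf{y}_i=\bH_i\bx+\boldsymbol{\xi}_i
\end{equation}
where $\bH_i\in\mathbb{C}^{n_i\times m}$ are fixed and known, and $\boldsymbol{\xi}_i$ is circularly-symmetric Gaussian noise of identity covariance. In the notation of \cite{LC}, $(\cdot)^+$ is the conjugate transpose, $\bW_i=\bH_i^+\bH_i$ and $C_i(\bR)=\ln|\bI+\bW_i\bR|$. The secrecy capacity at power (SNR) $P_T>0$ is \cite{KW,OH,LS}
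\begin{equation}
\label{eq:Cs}
C_s=\max_{\bR\ge\bo,\ \tr\bR\le P_T}C(\bR),\qquad C(\bR)=C_1(\bR)-C_2(\bR)
\end{equation}
and $\bR^*$ denotes a maximizer. We assume throughout that $\bW_1-\bW_2$ has a positive eigenvalue, since otherwise $C_s=0$. Either of $\bW_1,\bW_2$ may be singular. We write $\|\cdot\|_F$ for the Frobenius norm and $\lambda_{\max}(\cdot)$ for the largest eigenvalue.

The channel is strictly degraded if $\bW_1>\bW_2$. For such a channel and $P_T$ above a threshold, \cite[Theorem 1]{LC} states that
\begin{equation}
\label{eq:LC}
\bR^*=\frac{2}{\lambda}\left(\bI+(\bI+4\bZ/\lambda)^{1/2}\right)^{-1}-\bW_1^{-1}
\end{equation}
where $\bZ=\bW_2+\bW_2(\bW_1-\bW_2)^{-1}\bW_2$ and $\lambda>0$ is set by $\tr\bR^*=P_T$.

\section{The General Solution}

We begin with the ordinary water-filling for the legitimate channel, with the power weighted by a matrix $\bQ>\bo$. Using the eigenvalue decomposition $\bQ^{-1/2}\bW_1\bQ^{-1/2}=\bU\diag\{g_i\}\bU^+$, define
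\begin{align}
\label{eq:F}
\cF(\bQ)&=\bQ^{-1/2}\bU\diag\left\{1-\frac{1}{\max(1,g_i)}\right\}\bU^+\bQ^{-1/2}\\
V(\bQ)&=\sum_{i:\,g_i>1}\left(\ln g_i-1+g_i^{-1}\right)
\end{align}
These are the maximizer and the maximum of $C_1(\bR)-\tr(\bQ\bR)$ over $\bR\ge\bo$. The following theorem expresses the solution of \eqref{eq:Cs} through them.

\begin{thm}
\label{thm:general}
Consider any MIMO-WTC, degraded or not. For $\lambda>0$, let $\bR_0=\bo$ and
\begin{equation}
\label{eq:rec}
\bR_{k+1}=\cF\left(\lambda\bI+(\bI+\bW_2\bR_k)^{-1}\bW_2\right)
\end{equation}
\begin{enumerate}
\item[(a)] The limit $\bR(\lambda)=\lim_k\bR_k$ exists and, for all $k\ge1$,
\begin{equation}
\label{eq:err}
\|\bR_k-\bR(\lambda)\|_F\le\frac{2\|\bW_2\|_F}{\lambda^2}\,\theta^k,\qquad
\theta=\frac{w}{w+\lambda}<1
\end{equation}
where $w=\lambda_{\max}(\bW_2)$.
\item[(b)] For every $P_T>0$, the equation $\tr\bR(\lambda)=P_T$ has exactly one solution $\lambda$. It satisfies $\lambda<\lambda_{\max}(\bW_1-\bW_2)$, and the unique optimal covariance is $\bR^*=\bR(\lambda)$.
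\item[(c)] For every $\lambda>0$, the function
\begin{equation}
\label{eq:Phi}
\Phi_\lambda(\bS)=V(\lambda\bI+\bH_2^+\bS\bH_2)+\ln|\bS|-\tr\bS+n_2
\end{equation}
is concave on $n_2\times n_2$ matrices $\bS>\bo$ and has a unique maximizer $\bS_\lambda$. With $\lambda$ as in (b),
\begin{equation}
\label{eq:cap}
\bR^*=\cF(\lambda\bI+\bH_2^+\bS_\lambda\bH_2),\qquad
C_s=\lambda P_T+\max_{\bS>\bo}\Phi_\lambda(\bS)
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

Unlike \cite[Proposition 2]{LC}, Theorem \ref{thm:general} does not require the active subspace to be known, since it is selected by the clipping in \eqref{eq:F}. The function $\tr\bR(\lambda)$ is continuous and decreases strictly until it reaches zero, so $\lambda$ can be found by bisection.

Two known solutions appear as special cases. If $\bR^*>\bo$, nothing is clipped at the fixed point of \eqref{eq:rec}, where therefore $\cF(\bQ)=\bQ^{-1}-\bW_1^{-1}$ and
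\begin{equation}
(\bR^*+\bW_1^{-1})^{-1}-(\bI+\bW_2\bR^*)^{-1}\bW_2=\lambda\bI
\end{equation}
This is the equation solved by \eqref{eq:LC}. The first truncation $\bR_1=\cF(\lambda\bI+\bW_2)$ is the weak-eavesdropper solution of \cite{LCrank}. By \eqref{eq:err}, its error at fixed $\lambda$ is $O(w^2)$, and that of $\bR_k$ is $O(w^{k+1})$, uniformly in $\bW_1$.

The factor $\theta$ approaches 1 at high SNR. The following form of the solution is then useful, since it is a determinant maximization problem to which standard interior-point methods apply \cite{VBW}.

\begin{cor}
\label{cor:maxdet}
For any channel and any $\lambda>0$, let $\bQ(\bS)=\lambda\bI+\bH_2^+\bS\bH_2$. The convex program
\begin{equation}
\label{eq:maxdet}
\begin{aligned}
\max_{\bS,\bX,\bGam}\quad&\ln|\bX|+\ln|\bQ(\bS)+\bH_1^+\bGam\bH_1|-\tr\bS-\tr\bGam\\
\mathrm{s.t.}\quad&\bX>\bo,\quad\bGam\ge\bo,\quad
\begin{bmatrix}\bS-\bX&\bS\bH_2\\ \bH_2^+\bS&\bQ(\bS)\end{bmatrix}\ge\bo
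\end{aligned}
\end{equation}
has the optimal value $\max\Phi_\lambda+m\ln\lambda-n_2$, and its optimal $\bS$ is $\bS_\lambda$.
\end{cor}
\begin{proof}
The constraints imply $\bS>\bo$. Fix such an $\bS$ and let $\bQ=\bQ(\bS)$. At $\bX=\bo$, the block matrix is positive definite with determinant $\lambda^m|\bS|$. The largest feasible $\bX$ is the Schur complement of $\bQ$ in it, so that $\max|\bX|=\lambda^m|\bS|/|\bQ|$. Maximizing over $\bGam$ is a water-filling on $\bH_1\bQ^{-1}\bH_1^+$, whose non-zero eigenvalues are the non-zero $g_i$, and gives $\ln|\bQ|+V(\bQ)$. The total is $\Phi_\lambda(\bS)+m\ln\lambda-n_2$.
\end{proof}

The leading high-SNR behavior can be given in closed form.

\begin{cor}
\label{cor:high}
Let $\bW_2>\bo$, $\bE=\cF(\bW_2)$, $\beta=\tr\bE^{1/2}$ and $C_\infty=\sum_{g_i>1}\ln g_i$, where $g_i$ are the eigenvalues of $\bW_2^{-1}\bW_1$. Then, for every $P_T>0$,
\begin{equation}
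\label{eq:high}
C_\infty-\frac{\beta^2}{P_T}\le C_s\le C_\infty-\frac{\beta^2}{P_T+\tr\bW_2^{-1}}
\end{equation}
Furthermore, $\bR^*/P_T\to\bE^{1/2}/\beta$ as $P_T\to\infty$, and for all large $P_T$ the rank of $\bR^*$ equals the number of positive eigenvalues of $\bW_1-\bW_2$.
\end{cor}
\begin{proof}
See Appendix.
\end{proof}

The limit $C_\infty$ is due to \cite{KW}, while \eqref{eq:high} determines $C_s$ to within $O(P_T^{-2})$. For a strictly degraded channel, $\bE=\bW_2^{-1}-\bW_1^{-1}$ and \cite[Corollary 2]{LC} is recovered.

The search over $\lambda$ can be avoided by enforcing the constraints at each step, as in \cite{Li13}. Concavity is preserved in this case. Define
\begin{align}
L(\bR,\bS)&=C_1(\bR)-\tr(\bH_2^+\bS\bH_2\bR)+\ln|\bS|-\tr\bS+n_2\\
\bS(\bR)&=(\bI+\bH_2\bR\bH_2^+)^{-1}
\end{align}

\begin{prop}
\label{prop:fixed}
Let $\cR=\{\bR\ge\bo:\tr(\bA_j\bR)\le P_j,\ 1\le j\le J\}$, where $\bA_j\ge\bo$, $\sum_j\bA_j>\bo$ and $P_j>0$, and let $\bR^*$ maximize $C$ over $\cR$. For any channel, $\Phi(\bS)=\max_{\bR\in\cR}L(\bR,\bS)$ is concave on $\bS>\bo$ and its maximum is $C(\bR^*)$. If $\bR_0=\bo$ and $\bR_{k+1}$ maximizes $L(\cdot,\bS(\bR_k))$ over $\cR$, then
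\begin{equation}
\label{eq:1/k}
C(\bR^*)-C(\bR_k)\le C_2(\bR^*)/k,\qquad k\ge1
\end{equation}
Under the total power constraint alone, also
\begin{equation}
\label{eq:lin}
C_s-C(\bR_k)\le\frac{C_2(\bR^*)}{(1+\kappa)^{k-1}},\qquad\kappa=\frac{1-\theta^2}{1+wP_T}
\end{equation}
where $\theta$ is evaluated at the $\lambda$ of Theorem \ref{thm:general}(b).
\end{prop}
\begin{proof}
See Appendix.
\end{proof}

In particular, $k$ water-filling steps come within $n_2\ln(1+wP_T)/k$ of the capacity \eqref{eq:Cs}, for any legitimate channel and any number of transmit antennas.

\section{Limits of Closed-Form Solutions}

In this section, we show that the limit in Theorem \ref{thm:general} cannot be replaced by a finite expression such as \eqref{eq:LC}. This requires a definition of a closed form.

For a field $\FF\subset\mathbb{C}$ and $d\ge1$, let $\FF^{(d)}$ be the smallest subfield of $\mathbb{C}$ that contains $\FF$ and is closed under taking radicals of any order and roots of non-zero polynomials of degree at most $d$. For $d\le4$, it consists of the numbers expressible by radicals over $\FF$.

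\begin{defn}
\label{def:cf}
A matrix has a \emph{closed form of type $(\ell,d)$} if, for some real numbers $t_1,\dots,t_\ell$, it can be obtained from $\bW_1,\bW_2$ by finitely many of the following operations:
\begin{enumerate}
\item matrix addition, multiplication and conjugate transposition;
\item $\bX\mapsto f(\bX)$, where $\bX$ is diagonalizable and $f$ is any function such that $f(x)\in\QQ(t_1,\dots,t_\ell,x,\bar x)^{(d)}$ for each eigenvalue $x$ of $\bX$.
\end{enumerate}
\end{defn}

The second operation includes scalar multiples of $\bI$, inverses, square roots, positive parts and projections on eigenspaces. The parameters $t_j$ may depend on the channel and the power in an arbitrary way. They can be $P_T$, traces, determinants, or water levels defined by any equations. The length of the formula is unrestricted, and the formula itself may change with the channel, so that all case distinctions are allowed. The full-rank solution \eqref{eq:LC} and every truncation $\bR_k$ of \eqref{eq:rec} are of type $(1,1)$, with $t_1=\lambda$. So is the rank-1 solution, which is $P_T$ times the projection on the dominant eigenvector of $(\bI+P_T\bW_2)^{-1}(\bI+P_T\bW_1)$, with $t_1=P_T$.

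\begin{thm}
\label{thm:no}
Let $s\ge2$ be an integer such that $p=4s-3$ is prime, and let $d<p$.
\begin{enumerate}
\item[(a)] If $m\ge s(\ell+1)$, there are a strictly degraded channel and a power $P_T$ for which $\bR^*$ has no closed form of type $(\ell,d)$.
\item[(b)] If $m\ge s+1$, there is a strictly degraded channel with integer matrices $\bW_1,\bW_2$ such that, for every sufficiently small transcendental $P_T$, neither $\QQ(P_T)^{(d)}$ nor $\QQ(\lambda)^{(d)}$ contains all entries of $\bR^*$. Here $\lambda$ is as in Theorem \ref{thm:general}(b).
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

There are infinitely many primes $p\equiv1\pmod 4$. Hence, by (a), \emph{no type $(\ell,d)$ covers all channels}. With $s=2$, one parameter is insufficient for a formula in radicals already at $m=4$, and at least $\lfloor m/2\rfloor$ are needed in general. Since the channels in Theorem \ref{thm:no} are strictly degraded, the obstruction is present even when \eqref{eq:Cs} is convex. It lies below the power threshold of \cite{LC}.

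Part (b) allows operations on individual entries, and eigenvalue decompositions of any matrices of size up to $d$. For $s=2$ and $m=3$, the channel is
\begin{equation}
\bW_1=\begin{bmatrix}2&1&0\\1&3&0\\0&0&3\end{bmatrix},\qquad
\bW_2=\begin{bmatrix}0&0&0\\0&1&0\\0&0&0\end{bmatrix}
\end{equation}
At low SNR, its $\bR^*$ has rank 2 and can be expressed by radicals neither in $P_T$ nor in $\lambda$. For $m=2$, the rank is either 1 or full, so that one of these two expressions always exists. Three is thus the smallest number of antennas for which both can fail.

\begin{remark}
Theorem \ref{thm:no} does not address transcendental matrix functions, or formulas that combine entrywise operations with a freely chosen parameter. The latter cannot be excluded algebraically, since by the primitive element theorem one suitably chosen number generates any finite extension of the field of the data.
\end{remark}

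\section{Conclusion}

The optimal covariance of the Gaussian MIMO-WTC under the total power constraint has been characterized for all channels and all SNR as a nested water-filling with an explicit error bound. The underlying problem is concave in a matrix variable attached to the eavesdropper. This yields a determinant maximization program and global convergence rates without degradedness. A finite algebraic matrix formula, such as those for the full-rank and rank-1 cases, has been shown not to exist in general.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:general}}

For $n\times n$ matrices $\bX',\bX>\bo$, consider the log-determinant divergence
\[
D(\bX',\bX)=\tr(\bX^{-1}\bX')-\ln|\bX^{-1}\bX'|-n
\]
Taylor's formula for $-\ln|\cdot|$ along $\bX_t=\bX+t(\bX'-\bX)$ gives
\begin{equation}
\label{eq:int}
D(\bX',\bX)=\int_0^1(1-t)\,\|\bX_t^{-1/2}(\bX'-\bX)\bX_t^{-1/2}\|_F^2\,dt
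\end{equation}
so that $D(\bX',\bX)\ge\|\bX'-\bX\|_F^2/(2c^2)$ when $\bX,\bX'\le c\bI$. Direct substitution shows that
\begin{equation}
\label{eq:L}
L(\bR,\bS)=C(\bR)-D(\bS,\bS(\bR))
\end{equation}
Two technical lemmas are needed. The first applies channel enhancement to the ordinary water-filling.

\begin{lemma}
\label{lem:wf}
Let $\bQ>\bo$, $\bR=\cF(\bQ)$ and $\bN=\bQ^{-1}-\bR$. Then
\begin{equation}
\label{eq:enh}
\bN>\bo,\qquad\bN^{-1}\ge\bW_1,\qquad(\bN^{-1}-\bW_1)\bR=\bo
\end{equation}
and, for all $\bR'\ge\bo$ and $\bQ'>\bo$,
\begin{equation}
\label{eq:wf}
C_1(\bR')-\tr(\bQ'\bR')+D(\bN+\bR',\bQ'^{-1})\le C_1(\bR)-\tr(\bQ'\bR)+D(\bQ',\bQ)
\end{equation}
In particular, $\cF(\bQ)$ is the unique maximizer of $C_1(\bR')-\tr(\bQ\bR')$ over $\bR'\ge\bo$, and the maximum is $V(\bQ)$. If $\bQ,\bQ'\ge\lambda\bI$, then
\begin{equation}
\label{eq:lip}
\|\cF(\bQ)-\cF(\bQ')\|_F^2\le8\lambda^{-2}D(\bQ',\bQ)
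\end{equation}
\end{lemma}
\begin{proof}
From \eqref{eq:F}, $\bN^{-1}=\bQ^{1/2}\bU\diag\{\max(1,g_i)\}\bU^+\bQ^{1/2}$, which gives \eqref{eq:enh}. Therefore,
\begin{align*}
C_1(\bR')-\tr(\bQ'\bR')&\le\ln|\bI+\bN^{-1}\bR'|-\tr(\bQ'\bR')\\
&=D(\bN,\bQ'^{-1})-D(\bN+\bR',\bQ'^{-1})
\end{align*}
Equality holds at $\bR'=\bR$, where the last divergence is $D(\bQ^{-1},\bQ'^{-1})=D(\bQ',\bQ)$. Subtracting this equality gives \eqref{eq:wf}. The choice $\bQ'=\bQ$ shows that $\bR$ is the unique maximizer, with the value $D(\bN,\bQ^{-1})=V(\bQ)$.

Now let $\bR'=\cF(\bQ')$ and $\bN'=\bQ'^{-1}-\bR'$. Then
\[
D(\bN'+\bR,\bN'+\bR')\le C_1(\bR')-C_1(\bR)-\tr(\bQ'(\bR'-\bR))\le D(\bQ',\bQ)
\]
The first inequality is \eqref{eq:wf} with both weights equal to $\bQ'$ and the roles of $\bR,\bR'$ exchanged. The second follows from \eqref{eq:wf} as stated. Both arguments on the left are at most $2\lambda^{-1}\bI$, so \eqref{eq:lip} follows from \eqref{eq:int}.
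\end{proof}

\begin{lemma}
\label{lem:key}
Let $\bA\ge\bo$, $\bS>\bo$, and let $\bR$ maximize $L(\bR,\bS)-\tr(\bA\bR)$ over $\bR\ge\bo$. Then, for all $\bR'\ge\bo$ and $\bS'>\bo$,
\begin{equation}
\label{eq:key}
L(\bR',\bS')-\tr(\bA\bR')\le C(\bR)-\tr(\bA\bR)-D(\bS',\bS(\bR))+\eta D(\bS',\bS)
\end{equation}
with $\eta=1$. If $\bA=\lambda\bI$, $\lambda>0$ and $\bS,\bS'\le\bI$, this holds with $\eta=\theta^2$.
\end{lemma}
\begin{proof}
Since a maximizer exists, $\bW_1$ vanishes on the null space of $\bA+\bW_2$. All terms then depend only on the compressions of $\bR,\bR'$ to the orthogonal complement of this null space, so we may assume that $\bA+\bW_2>\bo$.

Let $\bS_t=\bS+t(\bS'-\bS)$ and $\bQ_t=\bA+\bH_2^+\bS_t\bH_2>\bo$ for $0\le t\le1$. By Lemma \ref{lem:wf}, $\bR=\cF(\bQ_0)$ and
\[
L(\bR',\bS')-\tr(\bA\bR')\le L(\bR,\bS')-\tr(\bA\bR)+D(\bQ_1,\bQ_0)
\]
In view of \eqref{eq:L}, it remains to show that
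\begin{equation}
\label{eq:dp}
D(\bQ_1,\bQ_0)\le\eta D(\bS',\bS)
\end{equation}
With $\bT=\bS_t^{1/2}\bH_2\bQ_t^{-1/2}$,
\[
\bQ_t^{-1/2}(\bQ_1-\bQ_0)\bQ_t^{-1/2}=\bT^+\bS_t^{-1/2}(\bS'-\bS)\bS_t^{-1/2}\bT
\]
and $\bT^+\bT=\bI-\bQ_t^{-1/2}\bA\bQ_t^{-1/2}\le\bI$. In the special case, $\bQ_t\le(\lambda+w)\bI$ and so $\bT^+\bT\le\theta\bI$. Since $\|\bT^+\bX\bT\|_F\le\lambda_{\max}(\bT^+\bT)\|\bX\|_F$, \eqref{eq:dp} follows from \eqref{eq:int}.
\end{proof}

Fix $\lambda>0$ and let $C_\lambda(\bR)=C(\bR)-\lambda\tr\bR$. Since $C$ grows at most logarithmically, $C_\lambda$ has a maximizer over $\bR\ge\bo$. Let $\hat\bR$ be any maximizer and $\hat\bS=\bS(\hat\bR)$. By \eqref{eq:L}, the pair $(\hat\bR,\hat\bS)$ jointly maximizes $L(\bR,\bS)-\lambda\tr\bR$, and all joint maximizers are of this form. Lemma \ref{lem:wf} gives
\begin{equation}
\label{eq:fp}
\hat\bR=\cF(\lambda\bI+\bH_2^+\hat\bS\bH_2)\le\lambda^{-1}\bI
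\end{equation}

To prove (a), let $\bS_k=\bS(\bR_k)\le\bI$ and $d_k=D(\hat\bS,\bS_k)$. Since $\bH_2^+\bS_k\bH_2=(\bI+\bW_2\bR_k)^{-1}\bW_2$, the matrix $\bR_{k+1}$ maximizes $L(\bR,\bS_k)-\lambda\tr\bR$. Lemma \ref{lem:key} with $(\bR',\bS')=(\hat\bR,\hat\bS)$ gives
\[
0\le C_\lambda(\hat\bR)-C_\lambda(\bR_{k+1})\le\theta^2d_k-d_{k+1}
\]
so that $d_{k+1}\le\theta^2d_k$. If $x_i$ are the eigenvalues of $\bH_2\hat\bR\bH_2^+\le\lambda^{-1}\bH_2\bH_2^+$, then
\[
d_0=\sum_i\left(\ln(1+x_i)-\frac{x_i}{1+x_i}\right)\le\sum_i\frac{x_i^2}{2}\le\frac{\|\bW_2\|_F^2}{2\lambda^2}
\]
Combining \eqref{eq:lip}, \eqref{eq:dp} and \eqref{eq:fp},
\[
\|\bR_k-\hat\bR\|_F^2\le8\lambda^{-2}\theta^2d_{k-1}\le4\lambda^{-4}\|\bW_2\|_F^2\,\theta^{2k}
\]
This proves (a). It also shows that $\hat\bR=\bR(\lambda)$ is the only maximizer of $C_\lambda$.

To prove (b), note that $\bR(\lambda)$ is continuous, because it is locally bounded, limits of maximizers are maximizers, and the maximizer is unique. If $\lambda\ge\lambda_{\max}(\bW_1-\bW_2)$, then $\cF(\lambda\bI+\bW_2)=\bo$ and so $\bR(\lambda)=\bo$. Next, $\tr\bR(\lambda)\to\infty$ as $\lambda\to0$. Otherwise a limit point $\bR$ would maximize $C$ over all $\bR\ge\bo$, so that
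\[
\nabla C(\bR)=(\bI+\bW_1\bR)^{-1}\bW_1-\bW_2(\bI+\bR\bW_2)^{-1}=-\bM
\]
with $\bM\ge\bo$, $\bM\bR=\bo$. Multiplying by $\bI+\bW_1\bR$ on the left and by $\bI+\bR\bW_2$ on the right gives $\bW_1-\bW_2=-\bM\le\bo$, which is excluded. Hence $\tr\bR(\lambda)=P_T$ has a solution. For any solution and any feasible $\bR$,
\[
C(\bR)\le C_\lambda(\bR)+\lambda P_T\le C_\lambda(\bR(\lambda))+\lambda P_T=C(\bR(\lambda))
\]
with equality only if $\bR=\bR(\lambda)$. Thus $\bR^*=\bR(\lambda)$. Stationarity of $C_\lambda(t\bR^*)$ at $t=1$ gives $\lambda P_T=\tr(\bR^*\nabla C(\bR^*))$, so that $\lambda$ is unique.

To prove (c), note that $\Phi_\lambda(\bS)=\max_{\bR\ge\bo}[L(\bR,\bS)-\lambda\tr\bR]$. Fix $\bS$ and let $\bR$ attain this maximum. Maximizing \eqref{eq:key} over $\bR'$,
\begin{equation}
\label{eq:affine}
\Phi_\lambda(\bS')\le C_\lambda(\bR)-D(\bS',\bS(\bR))+D(\bS',\bS)
\end{equation}
The terms $\ln|\bS'|$ cancel, so the right-hand side is affine in $\bS'$. By \eqref{eq:L}, equality holds at $\bS'=\bS$. Therefore, $\Phi_\lambda$ is a pointwise minimum of affine functions and is concave. The description of the joint maximizers above shows that its only maximizer is $\hat\bS$, with the value $C_\lambda(\bR(\lambda))$. Now \eqref{eq:cap} follows from \eqref{eq:fp} and (b). \qed

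\subsection{Proof of Corollary \ref{cor:high}}

Apply \eqref{eq:enh} with $\bQ=\bW_2$, so that $\bN=\bW_2^{-1}-\bE$ and $C_\infty=-\ln|\bW_2\bN|$. For any $\bR\ge\bo$,
\begin{equation}
\label{eq:hs}
C(\bR)\le C_\infty+\ln|\bN+\bR|-\ln|\bN+\bR+\bE|
\end{equation}
with equality if the range of $\bR$ is contained in that of $\bE$. Take $\bR=c\bE^{1/2}$ with $c=P_T/\beta$. Then
\[
C_\infty-C(\bR)\le\tr(\bE(\bN+\bR)^{-1})=c^{-2}\tr(\bR(\bN+\bR)^{-1}\bR)\le c^{-2}\tr\bR=\beta^2/P_T
\]
which is the lower bound. For the upper bound, let $\bY=\bW_2^{-1}+\bR^*$. By \eqref{eq:hs} and the Cauchy--Schwarz inequality,
\[
C_\infty-C_s\ge-\ln|\bI-\bE\bY^{-1}|\ge\tr(\bE\bY^{-1})\ge\beta^2/\tr\bY
\]
The last two displays also show that $\bX=\bY/P_T$ satisfies $\tr(\bE\bX^{-1})\le\beta^2$. Hence
\[
\|\bX^{-1/2}\bE^{1/2}-\beta\bX^{1/2}\|_F^2=\tr(\bE\bX^{-1})-2\beta^2+\beta^2\tr\bX\le\beta^2\tr\bW_2^{-1}/P_T
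\]
Since $\bX$ stays bounded as $P_T\to\infty$, multiplying by $\bX^{1/2}$ gives $\beta\bX\to\bE^{1/2}$. It follows that $\rank\bR^*\ge\rank\bE$ for large $P_T$. By Sylvester's law of inertia, $\rank\bE$ is the number of positive eigenvalues of $\bW_1-\bW_2$, and $\rank\bR^*$ never exceeds this number \cite[Corollary 3]{LC}. \qed

\subsection{Proof of Proposition \ref{prop:fixed}}

Let $\bR$ maximize the concave function $L(\cdot,\bS)$ over $\cR$. Slater's condition holds, so there is $\bA=\sum_j\nu_j\bA_j$, $\nu_j\ge0$, such that $\bR$ satisfies the hypothesis of Lemma \ref{lem:key} and $\tr(\bA\bR)=\sum_j\nu_jP_j\ge\tr(\bA\bR')$ for all $\bR'\in\cR$. Therefore,
\begin{equation}
\label{eq:key2}
\Phi(\bS')\le C(\bR)-D(\bS',\bS(\bR))+D(\bS',\bS)
\end{equation}
Concavity follows as from \eqref{eq:affine}. By \eqref{eq:L}, $\max\Phi=\Phi(\bS^*)=C(\bR^*)$, where $\bS^*=\bS(\bR^*)$.

Let $\bS_k=\bS(\bR_k)$, $d_k=D(\bS^*,\bS_k)$ and $e_k=C(\bR^*)-C(\bR_k)$. Using $\bS=\bS_k$ and $\bS'=\bS^*$ in \eqref{eq:key2},
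\begin{equation}
\label{eq:tel}
e_{k+1}+d_{k+1}\le d_k
\end{equation}
The sequence $e_k$ is non-increasing, since $C(\bR_k)=L(\bR_k,\bS_k)\le L(\bR_{k+1},\bS_k)\le C(\bR_{k+1})$. Also, $d_0\le-\ln|\bS^*|=C_2(\bR^*)$. Summing \eqref{eq:tel} gives \eqref{eq:1/k}.

Under the total power constraint, apply Lemma \ref{lem:key} with $\bA=\lambda\bI$, $(\bR,\bS)=(\bR^*,\bS^*)$ and $(\bR',\bS')=(\bR_k,\bS_k)$. Since $\tr\bR_k\le\tr\bR^*$, this gives $e_k\ge(1-\theta^2)D(\bS_k,\bS^*)$. Let $\varphi(x)=x-1-\ln x$ and let $x_i$ be the eigenvalues of $(\bS^*)^{-1}\bS_k$. Then $D(\bS_k,\bS^*)=\sum_i\varphi(x_i)$, $d_k=\sum_i\varphi(1/x_i)$, and
\[
\varphi(x)=\int_1^x\frac{t-1}{t}\,dt\ge\min(1,x)\int_1^x\frac{t-1}{t^2}\,dt=\min(1,x)\,\varphi(1/x)
\]
Since $\bS^*\le\bI$ and $\bS_k\ge(1+wP_T)^{-1}\bI$, all $x_i\ge(1+wP_T)^{-1}$, so that $e_k\ge\kappa d_k$. Now \eqref{eq:tel} gives $d_{k+1}\le d_k/(1+\kappa)$ and $e_k\le d_{k-1}$, from which \eqref{eq:lin} follows. \qed

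\subsection{Proof of Theorem \ref{thm:no}}

It suffices to take $d=p-1$, so that $d\ge s$. The degree of a rational function is its number of poles on the Riemann sphere, counted with multiplicity. The first lemma is a variant of the classical criterion of Galois for equations of prime degree \cite[Ch. 14]{Cox}.

\begin{lemma}
\label{lem:galois}
Let $\KK\subset\mathbb{R}$ be a countable field and let $r\in\QQ(z)$ have prime degree $p$. Assume that, for all $c$ in some non-empty open real interval, the equation $r(z)=c$ has at least two distinct real roots and a non-real root. If $r(z_0)$ is transcendental over $\KK$, then $z_0\notin\KK(r(z_0))^{(p-1)}$.
\end{lemma}
\begin{proof}
Write $r=a/b$ with coprime polynomials $a,b$. For $c$ transcendental over $\KK$, the polynomial $a-cb$ has degree $p$. Being linear in $c$, it is irreducible over $\KK(c)$ by Gauss's lemma. Its Galois group $\cG\subset S_p$ is thus transitive, and is the same for all such $c$ up to relabeling of the roots. Choosing $c$ in the given interval, complex conjugation provides a non-identity element of $\cG$ that fixes two roots.

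Now let $c=r(z_0)$ and suppose that $z_0\in\KK(c)^{(p-1)}$. Then there is a tower $\KK(c)=\FF_0\subset\dots\subset\FF_n$ with $z_0\in\FF_n$, in which each step is a finite Galois extension whose group is abelian or embeds in $S_{p-1}$. (Adjoin roots of unity before each radical, and all roots of each polynomial together.) Let $\cG_j$ be the Galois group of $a-cb$ over $\FF_j$. Then $\cG_{j+1}$ is normal in $\cG_j$, and $\cG_j/\cG_{j+1}$ is a quotient of $\mathrm{Gal}(\FF_{j+1}/\FF_j)$.

Since $\cG_n$ fixes $z_0$, there is a last $j<n$ with $\cG_j$ transitive. The orbits of its normal subgroup $\cG_{j+1}$ have equal size and $p$ is prime, so $\cG_{j+1}$ is trivial. Hence $\cG_j$ is a quotient of $\mathrm{Gal}(\FF_{j+1}/\FF_j)$. Its order is divisible by $p$, which does not divide $(p-1)!$, so this step is abelian. Being abelian and transitive, $\cG_j$ has order $p$. It is then a Sylow subgroup of each $\cG_i$, $i\le j$. A normal Sylow subgroup is characteristic, so downward induction on $i$ shows that $\cG_j$ is normal in $\cG$. The normalizer of $\cG_j$ in $S_p$ consists, after relabeling, of the affine maps of $\mathbb{Z}/p\mathbb{Z}$. Of these, only the identity fixes two points, which is a contradiction.
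\end{proof}

Next, we construct a channel with $s$ antennas whose solution has a rational parametrization. Let $\bh=[1,\dots,1]^T$ and
\[
\bB_2=\diag\{0,1,\dots,s-1\},\qquad\bB_1=\bB_2+\bI+\bh\bh^+>\bB_2
\]
Let $q(z)=z(z+1)\cdots(z+s-1)$, with primes denoting derivatives from now on. Define $\bx=(z\bI+\bB_2)^{-1}\bh$, $\gamma=\bh^+\bx=q'/q$, $u=(q')^2-qq''=-q^2\gamma'$, and
\begin{align}
P(z)&=\frac{\gamma}{1+z\gamma}=\frac{q'}{q+zq'}\\
\label{eq:rho}
\rho(z)&=\frac{-\gamma'(1+z\gamma)^2}{(1+\gamma)(\gamma^2-\gamma')}=\frac{u\,(q+zq')^2}{q\,(q+q')\,((q')^2+u)}
\end{align}

\begin{lemma}
\label{lem:block}
For the channel $\bW_i=\bB_i$ and all sufficiently large real $z$, we have $0<\rho(z)<s+1$ and $\bR(\rho(z))=\bR_z$, where $\bR_z=P(z)\,\bx\bx^+/(\bx^+\bx)$. In particular,
\begin{equation}
\label{eq:ratio}
(\bR_z)_{11}/(\bR_z)_{21}=1+1/z
\end{equation}
\end{lemma}
\begin{proof}
Since $\bR^*$ maximizes $C_\lambda$, we have $\nabla C(\bR^*)=\lambda\bI-\bM$ with $\bM\ge\bo$, $\bM\bR^*=\bo$. Thus the range of $\bR^*$ lies in the dominant eigenspace of $\nabla C(\bR^*)$. As $P_T\to0$, this matrix tends to $\bI+\bh\bh^+$, whose largest eigenvalue $s+1$ is simple. Hence $\bR^*$ has rank 1 for small $P_T$, and its direction maximizes the generalized Rayleigh quotient of $(\bI+P_T\bB_1,\bI+P_T\bB_2)$.

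Take $P_T=P(z)$, which is positive and tends to 0 as $z\to\infty$. Using $\gamma-P_T=P_Tz\gamma$,
\[
(1+\gamma)(\bI+P_T\bB_2)-(\bI+P_T\bB_1)=P_T\left(\gamma(z\bI+\bB_2)-\bh\bh^+\right)
\]
By the Cauchy--Schwarz inequality, the right-hand side is positive semi-definite, with null space spanned by $\bx$. Therefore, $\bR^*=\bR_z$ and $C(\bR_z)=\ln(1+\gamma(z))$ for all large $z$. Let $\lambda\in(0,s+1)$ be the corresponding multiplier. The function $y\mapsto C_\lambda(\bR_y)=\ln(1+\gamma(y))-\lambda P(y)$ is maximized at $y=z$, so $\lambda P'=\gamma'/(1+\gamma)$. Since $P'=(\gamma'-\gamma^2)/(1+z\gamma)^2<0$, this gives $\lambda=\rho(z)$.
\end{proof}

\begin{lemma}
\label{lem:deg}
For any integer $n\ge1$, both $\rho$ and $\sigma=P+n(1/\rho-1/(s+1))$ have degree $p=4s-3$ and satisfy the assumption of Lemma \ref{lem:galois}.
\end{lemma}
\begin{proof}
Consider the factors in \eqref{eq:rho}. The polynomials $u=q^2\sum_{i=0}^{s-1}(z+i)^{-2}$ and $(q')^2+u$ have degree $2s-2$ and are positive on the real line. They are coprime, since $q'$ has only real roots.

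Each of $q$, $q+q'$ and $q+zq'$ has $s$ simple real roots. For $q+q'$, this is because $\gamma=-1$ has a solution between consecutive roots of $q$ and one to their left. For $q+zq'=(zq)'$, there is a root at 0 and, by Rolle's theorem, one between consecutive roots of $q$. Since $q$ and $q'$ are coprime, so are $q$ and $q+q'$, and the only common root of $q$ and $q+zq'$ is 0. A common root of $q+q'$ and $q+zq'$ would have to be $z=1$, where both are positive.

The numerator and the denominator in \eqref{eq:rho} have degree $4s-2$, and exactly one factor $z$ cancels. Thus $\rho$ has degree $4s-3$. It has $2s-1\ge3$ simple real poles and at least one non-real pole. For large real $c$, the equation $\rho=c$ has a real root near each real pole and a non-real root near each non-real pole.

The poles of $1/\rho$ are a simple pole at 0, double poles at the $s-1$ negative roots of $q+zq'$, and the non-real roots of $u$. The poles of $P$ are simple and lie among the roots of $q+zq'$. There is no cancellation at 0, since $P$ and $1/\rho$ are both positive for $z>0$. Hence $\sigma$ has the same poles as $1/\rho$, with the same orders, and its degree is $p$. For real $c$ of large magnitude and suitable sign, the equation $\sigma=c$ has two real roots near a double real pole, and non-real roots near the roots of $u$.
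\end{proof}

To prove (a), choose real $z_1,\dots,z_{\ell+1}$ that are algebraically independent over $\QQ$ and large enough for Lemma \ref{lem:block}. The numbers $c_j=\rho(z_j)>0$ are then algebraically independent as well. Consider the strictly degraded block-diagonal channel
\[
\bW_1=\diag\{\bB_1/c_1,\dots,\bB_1/c_{\ell+1},\bI\},\qquad
\bW_2=\diag\{\bB_2/c_1,\dots,\bB_2/c_{\ell+1},\bo\}
\]
where the last block has size $m-s(\ell+1)\ge0$. The recursion \eqref{eq:rec} acts on each block separately. Substituting $\bR=c_j\tilde\bR$ turns the maximization of $C(\bR)-\tr\bR$ for block $j$ into that of $C(\tilde\bR)-c_j\tr\tilde\bR$ for $(\bB_1,\bB_2)$. By Lemma \ref{lem:block}, the $j$-th block of $\bR(1)$ is therefore $c_j\bR_{z_j}$. Set $P_T=\tr\bR(1)$, so that $\bR^*=\bR(1)$ by Theorem \ref{thm:general}.

Suppose that $\bR^*$ has a closed form with parameters $t_1,\dots,t_\ell$. The field $\KK=\QQ(t_1,\dots,t_\ell)$ has transcendence degree at most $\ell$, so some $c_j$ is transcendental over it. Fix this $j$ and let $\LL=\KK(c_j)^{(d)}$, which is closed under complex conjugation because $\KK(c_j)$ is real.

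We claim that every matrix in the formula is block-diagonal and that its $j$-th block has entries in $\LL$. This holds for $\bW_1,\bW_2$ and is preserved by the first operation of Definition \ref{def:cf}. The second operation acts block by block. The eigenvalues $x$ of the $j$-th block of $\bX$ lie in $\LL$, since $s\le d$, and hence so do the values $f(x)$. By Lagrange interpolation, the $j$-th block of $f(\bX)$ is a polynomial over $\LL$ in that of $\bX$. This proves the claim. Applying it to $\bR^*$ and using \eqref{eq:ratio} gives $z_j\in\LL$, which contradicts Lemmas \ref{lem:galois} and \ref{lem:deg}.

To prove (b), let $n=m-s$ and
\[
\bW_1=\diag\{\bB_1,(s+1)\bI_n\},\qquad\bW_2=\diag\{\bB_2,\bo\}
\]
For large $z$ and $\lambda=\rho(z)<s+1$, Lemma \ref{lem:block} and \eqref{eq:rec} give
\[
\bR(\lambda)=\diag\left\{\bR_z,\left(\frac1\lambda-\frac1{s+1}\right)\bI_n\right\}
\]
This is the optimal covariance for $P_T=\sigma(z)$. As $z\to\infty$, $\rho(z)\to s+1$ and $\sigma(z)\to0$ through positive values, so every sufficiently small $P_T$ arises in this way. If $P_T$ is transcendental, so are $z$ and $\lambda$. By Lemmas \ref{lem:galois} and \ref{lem:deg} with $\KK=\QQ$, the number $z$ lies in neither $\QQ(P_T)^{(d)}$ nor $\QQ(\lambda)^{(d)}$. The result follows from \eqref{eq:ratio}. \qed

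\end{document}
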